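\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{{\cal A}}
\newcommand{\He}{{\cal H}}

\begin{document}
\begin{center}
{\bf GENERALIZED t-J MODELS AND OTHER HECKE CHAINS ON A FINITE RING: EXACT REDUCTION TO THE TWISTED PERK-SCHULTZ MODEL}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The generalized $t$-$J$ model of Alcaraz and Bariev is decomposed, on a ring of any length, into sectors of twisted Perk-Schultz chains. All twists and multiplicities are given in closed form, and the finite-size Bethe equations follow. We also prove that such a reduction exists for every $R$-matrix of Hecke type with $q=1$ or $q$ not a root of unity: each eigenvalue of its periodic transfer matrix is an eigenvalue of a twisted Perk-Schultz model of the same birank.
\end{abstract}
\newpage

Much of what is known exactly about correlated electrons in one dimension, such as critical exponents or the response to a magnetic flux, is obtained from the spectrum of an integrable chain on a finite ring. For the supersymmetric $t$-$J$ model [1] and its anisotropic multicomponent versions, this spectrum is described by the nested Bethe ansatz of the Perk-Schultz (PS) model [2,3]. A second family of solvable chains, which contains the biquadratic spin-1 chain, is based on the Temperley-Lieb (TL) algebra [4].

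Alcaraz and Bariev combined the two families [5,6]. In their model the fermions are divided into sets, with a TL interaction inside each set and a PS exchange between different sets. In [6] they observed that the local Hamiltonians generate a Hecke algebra. They then wrote Bethe equations for the thermodynamic limit, where the periodic boundary condition can be replaced by a free one. The finite ring was left unsolved.

The two boundary conditions pose different problems. With free ends the Hecke algebra is finite-dimensional, and for generic $q$ the levels of any Hecke chain are those of a suitable PS chain [7,8]. On a ring the algebra is infinite-dimensional and its representations have continuous parameters. For TL chains this problem was solved by Aufgebauer and Kl\"umper [9], who reduced it to twisted XXZ chains (see also [10,11]). Twists are also known to arise when the states of a PS chain carry passive internal labels [12]. We know of no corresponding result for the model of [6], or for a general Hecke chain.

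In this letter we prove two results. Statement (A) decomposes the model of [6], for every length and in every sector, into twisted PS chains with explicit multiplicities. Statement (B) shows that the reduction to twisted PS chains holds for all Hecke $R$-matrices with $q=1$ or $q$ not a root of unity, whatever their rank and grading. It extends the periodic TL equivalence of [9] to this whole class. Neither proof uses the Bethe ansatz.

We begin with the model. A ring of $L\ge2$ sites carries $n$ fermions, at most one per site. Their species are divided into sets $Q_1,\dots,Q_P$ of sizes $N_i\ge 2$, and each set has an involution $\alpha\to\bar\alpha$. With ${\cal P}$ the projector that excludes double occupancy, the Hamiltonian of [6] is
\begin{align}
H={}&-\sum_{j,\alpha}{\cal P}\,(c^+_{j\alpha}c_{j+1,\alpha}+c^+_{j+1,\alpha}c_{j\alpha})\,{\cal P}\nonumber\\
&-\eta\sum_{j,i}\sum_{\alpha,\beta\in Q_i}\Big[\varepsilon_iU_\alpha U_\beta\,c^+_{j\alpha}c_{j\beta}c^+_{j+1,\bar\alpha}c_{j+1,\bar\beta}-(1+\varepsilon_i)\cosh\gamma\;n_{j\alpha}n_{j+1,\beta}\Big]\nonumber\\
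&-\eta\sum_{j,\,i\ne k}\ \sum_{\alpha\in Q_i,\,\beta\in Q_k}\Big[g_{ik}\,c^+_{j\alpha}c_{j\beta}c^+_{j+1,\beta}c_{j+1,\alpha}-e^{\gamma\,{\rm sign}(i-k)}n_{j\alpha}n_{j+1,\beta}\Big].\label{H}
\end{align}
Here $\eta,\varepsilon_i=\pm1$, $g_{ik}g_{ki}=1$, and
\begin{equation}
U_\alpha U_{\bar\alpha}=1,\qquad \sum_{\alpha\in Q_i}U_\alpha^2=2\cosh\gamma .\label{U}
\end{equation}
The number $n_i$ of particles of the set $Q_i$ is conserved. We put $n_0=L-n$ and $q=e^\gamma$.

The space of one site is $V=V_0\oplus V_1\oplus\dots\oplus V_P$, where $V_0$ is spanned by the hole and $V_i$ by the species in $Q_i$. Define $R$ on $V\otimes V$ as follows. On $V_0\otimes V_0$ it equals $q$. On $V_i\otimes V_i$ with $i\ge1$,
\begin{equation}
R=\varepsilon_i(q^{\varepsilon_i}-e),\qquad e=\sum_{\alpha,\beta\in Q_i}U_\alpha U_\beta\,|\alpha\bar\alpha\rangle\langle\beta\bar\beta| .\label{TL}
\end{equation}
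For $x\in V_i$, $y\in V_k$ and $i\ne k$,
\begin{equation}
R(x\otimes y)=-g_{ki}\,y\otimes x+\theta_{ik}(q-q^{-1})\,x\otimes y ,\label{glue}
\end{equation}
where $g_{0i}=g_{i0}=\eta$, and $\theta_{ik}$ is $1$ for $i>k$ and $0$ otherwise. By \eqref{U} the operators $e$ obey the TL relations. Formula \eqref{glue} is the gluing of Gurevich and of Majid and Markl [13], up to the constants $g_{ik}$, which will be gauged away below. Hence $R$ is a {\it Hecke $R$-matrix}, which means that its copies $R_j$ on the sites $j,j+1$ satisfy
\begin{equation}
R_jR_{j+1}R_j=R_{j+1}R_jR_{j+1},\qquad (R_j-q)(R_j+q^{-1})=0 .\label{Hecke}
\end{equation}
We write $\He_k$ for the Hecke algebra on $k$ sites.

Any Hecke $R$-matrix can be placed on a ring with an invertible twist $K$ such that $[R,K\otimes K]=0$. The translation operator and the last bond are
\begin{equation}
\tau(x_1\otimes\dots\otimes x_L)=Kx_L\otimes x_1\otimes\dots\otimes x_{L-1},\qquad R_L=\tau R_{L-1}\tau^{-1}.
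\end{equation}
For \eqref{H} the Jordan-Wigner transformation gives $K=1$ on the hole and $K=(-1)^{n-1}$ on the particles. Let $\hat n_j$ be the occupation of site $j$. Comparison of matrix elements shows that the term of \eqref{H} on the bond $j$ is $\eta(R_j-q+q^{-1}\hat n_j+q\hat n_{j+1})$. Therefore
\begin{equation}
H=\eta\Big(\sum_{j=1}^LR_j-qL+2n\cosh\gamma\Big).\label{HR}
\end{equation}

The other periodic operators are obtained by closing auxiliary lines around the ring, as in the skein theory of the annulus [14]. For $b\in\He_{k+L}$ define $C(b)$ on $V^{\otimes L}$ by
\begin{equation}
\langle y|C(b)|x\rangle=\sum_{w}\big(\langle y|\otimes\langle w|\big)\,b\,\big(K^{\otimes k}|w\rangle\otimes|x\rangle\big),\label{C}
\end{equation}
where $w$ runs over a basis of $V^{\otimes k}$. Let $b^{[m]}$ denote $b$ shifted $m$ sites to the right. The definition gives
\begin{equation}
C(b)\,C(b')=C(b\,b'^{[k]}),\qquad C(bh)=C(h^{[L]}b)\quad(h\in\He_k).\label{rules}
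\end{equation}
For $k=1$ we have $C(1)=\tau$, and we put $\ell=C(R_L\cdots R_1)$, the product being taken in $\He_{L+1}$. The braid relation and \eqref{rules} show that $\ell$ commutes with $R_1,\dots,R_{L-1}$ and with $\tau$.

Thus $V^{\otimes L}$ is a representation of an algebra $\A_L$ that depends only on $q$ and $L$. It is generated by $\He_L$, an invertible $\tau$ and a central $\ell$, subject to
\begin{equation}
\tau R_j\tau^{-1}=R_{j+1}\quad(j\le L-2),\qquad \tau^2R_{L-1}\tau^{-2}=R_1 .
\end{equation}
This is the extended affine Hecke algebra with $\ell$ adjoined. It contains the commuting transfer matrices, with arbitrary inhomogeneities $v_j$,
\begin{equation}
t(u)=C\big(\check R_L(u-v_L)\cdots\check R_1(u-v_1)\big),\qquad \check R_j(u)=R_j\sinh u+e^{-u}\sinh\gamma \label{t}
\end{equation}
(for $q=1$ one takes the rational limit). Indeed, expand the product. The term that contains all the $R_j$ is proportional to $\ell$. Any other term lacks some $R_j$, so it splits into two commuting factors, and its closure is $h\tau h'$ with $h,h'\in\He_L$ independent of the $R$-matrix.

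We need one property of the gluing \eqref{glue}, valid for any Hecke $R$-matrices on the spaces $V_i$ and any twist that preserves these spaces. Describe a state by the pattern $c_1\dots c_L$ of set labels and by a vector of $\bigotimes_iV_i^{\otimes n_i}$, the particles of each set being read from left to right. The generators then act as follows.

If $c_j\ne c_{j+1}$, the operator $R_j$ acts on the pattern only. If $c_j=c_{j+1}=i$, it acts as $R_l$ on $V_i^{\otimes n_i}$, where $l$ is the number of labels $i$ among $c_1,\dots,c_j$. The operator $\tau$ rotates the pattern and acts as the translation of the factor with $i=c_L$. Finally, by \eqref{glue} the label on the auxiliary line of $\ell$ never increases. Since this line is closed, the label is constant, and
\begin{equation}
\ell=\sum_i\ell^{(i)}\prod_{k\ne i}(-g_{ki})^{n_k},\label{ell}
\end{equation}
where $\ell^{(i)}$ is the operator $\ell$ of $V_i^{\otimes n_i}$. For $n_i=0$ it is the trace of $K$ on $V_i$.

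It follows that the trace of any product $h$ of the generators $R_j,\tau,\ell$ in the sector $(n_0,\dots,n_P)$ has the form
\begin{equation}
\tr h=\sum_{h_0,\dots,h_P}\Omega(h;h_0,\dots,h_P)\prod_i\tr_{V_i^{\otimes n_i}}h_i .\label{multi}
\end{equation}
The $h_i$ are products of the same kind, and the coefficients $\Omega$ do not depend on the spaces $V_i$, on their $R$-matrices or on the twist.

The same description removes the constants $g_{ik}$ (compare [15]). Conjugation by the diagonal operator $\prod_{j<l,\;c_j>c_l}g_{c_jc_l}$ replaces all of them by $1$ and changes the twist:
\begin{equation}
K|_{V_i}\ \longrightarrow\ K|_{V_i}\prod_{k\ne i}g_{ki}^{\,n_k}.\label{gauge}
\end{equation}

Our reference system is the PS chain. Its site space $X$ has colours $a=0,\dots,p$ with signs $\sigma_a=\pm1$. With $\kappa_a=\sigma_aq^{\sigma_a}$,
\begin{equation}
R|aa\rangle=\kappa_a|aa\rangle,\qquad R|ab\rangle=-|ba\rangle+\theta_{ab}(q-q^{-1})|ab\rangle\quad(a\ne b).\label{PS}
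\end{equation}
We denote by $W_\mu(z)$ its sector with occupation numbers $\mu=(\mu_0,\dots,\mu_p)$ and twist $K={\rm diag}(z_0,\dots,z_p)$. On this sector \eqref{ell} is the scalar
\begin{equation}
\ell=\sum_a(-1)^{L-\mu_a}\kappa_a^{\mu_a}z_a .\label{ellPS}
\end{equation}
The twist of an empty colour enters only here, and we allow it to be zero.

We quote the nested Bethe ansatz for this chain [3]. Put $M_a=\mu_a+\dots+\mu_p$, $M_{p+1}=0$, $u^{(0)}_l=v_l$ and
\[
f_a(u)=-\sigma_a\frac{\sinh(u+\sigma_a\gamma)}{\sinh u}.
\]
The Bethe eigenvalues of \eqref{t} are
\begin{equation}
\Lambda(u)=\prod_{l=1}^L\sinh(v_l-u)\sum_{a=0}^pz_a\prod_{l=1}^{M_a}f_a(u-u^{(a)}_l)\prod_{l=1}^{M_{a+1}}f_a(u^{(a+1)}_l-u),\label{Lambda}
\end{equation}
where, for $a=1,\dots,p$ and $j=1,\dots,M_a$,
\begin{equation}
\prod_{l=1}^{M_{a-1}}f_{a-1}(u^{(a)}_j-u^{(a-1)}_l)=\frac{z_a}{z_{a-1}}\prod_{l\ne j}^{M_a}\frac{f_a(u^{(a)}_j-u^{(a)}_l)}{f_{a-1}(u^{(a)}_l-u^{(a)}_j)}\prod_{l=1}^{M_{a+1}}f_a(u^{(a+1)}_l-u^{(a)}_j).\label{BAE}
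\end{equation}

We can now give the solution of the model \eqref{H}. Define $x_i\ge1$ by $x_i+x_i^{-1}=N_i$. For each set choose an integer $d_i\ge0$ among $n_i,n_i-2,\dots$, and a number $\omega_i$. If $d_i>0$, then $\omega_i$ is any $d_i$-th root of unity, and we put
\begin{equation}
m_i(d,\omega)=\frac1d\sum_{l=1}^d\omega^{-l}\big(x_i^{\gcd(l,d)}+x_i^{-\gcd(l,d)}\big).\label{m}
\end{equation}
If $d_i=0$, then $\omega_i=x_i$ and $m_i=1$. To these data we attach a sector of the PS chain with $p=2P$:
\begin{gather}
\sigma_0=1,\qquad \sigma_{2i-1}=\sigma_{2i}=\varepsilon_i,\nonumber\\
\mu_0=L-n,\qquad \mu_{2i-1}=\frac{n_i+d_i}2,\qquad \mu_{2i}=\frac{n_i-d_i}2,\label{sector}\\
z_0=\eta^n,\qquad z_{2i-1}=\xi_i\,\varepsilon_i^{\mu_{2i}}\,\omega_i,\qquad z_{2i}=\xi_i\,\varepsilon_i^{\mu_{2i-1}}\,\omega_i^{-1},\label{twists}
\end{gather}
where $\xi_i=(-1)^{n-1}\eta^{L-n}\prod_{k\ge1,\,k\ne i}g_{ki}^{\,n_k}$.

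\medskip\noindent
{\bf (A)} {\it The numbers $m_i$ are non-negative integers. For all $L\geq 2$, all complex couplings obeying \eqref{U}, and all $h\in\A_L$, the trace in the sector $(n_1,\dots,n_P)$ of the model \eqref{H} is
\begin{equation}
\tr h=\sum_{\{d_i,\omega_i\}}\ \prod_{i=1}^Pm_i(d_i,\omega_i)\ \tr_{W_\mu(z)}h .\label{A}
\end{equation}
In particular, the joint spectrum of $H$, $\tau$ and the homogeneous $t(u)$ is the union of their spectra on the sectors $W_\mu(z)$, each taken $\prod_im_i$ times. The same holds for each family \eqref{t} with inhomogeneities.}
\medskip

To prove this, first take a single set of size $N$, with $K=1$, on $n$ sites. We use the loop counting of [10,16] to rederive its decomposition [9,10] in a form that includes $\ell$.

Insert \eqref{TL} into the trace of a product of the generators $R_j,\tau,\ell$. The trace becomes a sum over configurations of non-intersecting loops on a torus, with coefficients that depend only on $q$ and $\varepsilon$. Auxiliary lines are drawn horizontally and count as rising when they run to the right. Orient a loop, and label its rising parts by $\alpha$ and its falling parts by $\bar\alpha$. Each clockwise half-turn gives a factor $U_\alpha$, and each anticlockwise half-turn gives $U_\alpha^{-1}$.

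A contractible loop therefore has weight $\sum_\alpha U_\alpha^{\pm2}=2\cosh\gamma$. A non-contractible loop has zero total rotation, and its weight is $N$. If there are $J$ non-contractible loops, they are parallel and contribute $N^J$.

Now take instead a set of two species with $\bar1=2$, $U_1^2=q^{\varepsilon}$ and $K={\rm diag}(\omega,\omega^{-1})$. Insert $y^d$ in the trace, where $d$ is the difference of the two occupation numbers. Contractible loops keep their weight. The non-contractible loops contribute
\[
(y^\rho\omega^{\rho'}+y^{-\rho}\omega^{-\rho'})^J ,
\]
where the coprime integers $\rho\ge0$ and $\rho'$ are the intersection numbers of one loop with a horizontal cut and with the seam. We take the coefficient of $y^d$, multiply it by $m(d,\omega)$, and sum over the allowed $d$ and $\omega$.

If $\rho=0$, only $d=0$ contributes, and the result is $(x+x^{-1})^J=N^J$. If $\rho>0$, the contributing values are $d=\rho l$ with $0\le l\le J$ and $l\equiv J$ (mod 2). All of them are allowed, since $n\ge\rho J$ and $n\equiv\rho J$ (mod 2). The coefficient of $y^d$ is $\binom{J}{(J-l)/2}\omega^{\rho'l}$. For $l>0$, Fourier inversion of \eqref{m} and $\gcd(\rho'l,\rho l)=l$ give
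\[
\sum_{\omega^d=1}m(d,\omega)\,\omega^{\rho'l}=x^l+x^{-l}.
\]
By the binomial theorem the total is again $N^J$.

So the trace for a set of size $N$ is the sum, with weights $m(d,\omega)$, of the traces in the sectors $d$ of the twisted two-species chain. This remains true if both twists are multiplied by $(-1)^{n-1}$, because each product of generators is homogeneous in $K$.

Substitute this identity for every set into \eqref{multi}. Each resulting term is the trace in a glued model whose sets have two species. By \eqref{TL}, such a set is itself the gluing of two colours of sign $\varepsilon_i$, with exchange constant $g=\varepsilon_i$. The glued model is thus a PS chain with $2P+1$ colours and exchange constants $\eta,\varepsilon_i,g_{ik}$. Removing these by \eqref{gauge} produces the twists \eqref{twists}.

This proves \eqref{A} for products of $R_j,\tau,\ell$. It then holds on all of $\A_L$, since $\tau^{-1}$ is a polynomial in $\tau$ on the direct sum of the finitely many spaces involved. The traces of all products of commuting operators determine their joint spectrum with algebraic multiplicities.

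Finally, $x^k+x^{-k}$ is the trace of the $k$-th power of the matrix $\left(\begin{smallmatrix}N-1&1\\N-2&1\end{smallmatrix}\right)$. It therefore counts the closed walks of length $k$ on a directed graph. Then \eqref{m} is the multiplicity of the eigenvalue $\omega$ of the rotation acting on closed walks of length $d$, and is a non-negative integer. This completes the proof of (A).

The Bethe equations of the model \eqref{H} on a finite ring are consequently \eqref{BAE}, with $v_l=0$ and the parameters \eqref{sector}, \eqref{twists}. At $u=0$ we have $t(0)=\tau\sinh^L\gamma$ and $\sinh\gamma\;t'(0)t(0)^{-1}=\sum_jR_j-L\sinh\gamma$. From \eqref{HR} and \eqref{Lambda} the energy and the eigenvalue of the translation are
\begin{equation}
E=-2\eta\sum_{j=1}^n\cos k_j,\qquad \tau=\eta^n\prod_{j=1}^ne^{ik_j},\qquad e^{ik_j}=f_0(u^{(1)}_j).
\end{equation}

The factors $\omega_i$ are absent from the equations of [6]. For $N_i=2$ only $\omega_i=1$ occurs, but for $N_i\ge3$ they change the levels. For example, take $P=1$, $\varepsilon_1=-1$ and $L=n=2$. Then $H=\eta(e_{12}+e_{21})$, and its two exceptional levels $\eta(2\cosh\gamma\pm N_1)$ come from $d_1=0$, $\omega_1=x_1$. The remaining $N_1^2-2$ states have $d_1=2$ and zero energy. A set of two species with the same $\gamma$ would give $\eta(2\cosh\gamma\pm2)$ instead.

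The multiplicities grow exponentially with $d_i$ and so affect the thermodynamics. Let $\gamma$ and $U_\alpha$ be real and $|g_{ik}|=1$, so that $R$ is Hermitian. At temperature $T$, removing the bond $R_L$ changes the logarithm of the partition function by at most $\|R\|/T$. For the open chain every non-contractible loop has $\rho=1$ and $\rho'=0$, and its weight $N_i$ is reproduced by $y=x_i$. Hence the free energy per site of \eqref{H} equals that of the PS chain with $2P+1$ colours and additional chemical potentials $\pm T\ln x_i$ for the colours $2i-1$ and $2i$. For the pure TL chain this relation is in [9].

Let us turn to an arbitrary Hecke $R$-matrix on a finite-dimensional complex space $V$. From here on, $q=1$ or $q$ is not a root of unity. The algebras $\He_k$ are then semisimple, with irreducible representations labelled by the partitions $\lambda$ of $k$.

We use the following theorem of Hai and Davydov [8]. Let $D_k$ be the dimension of the subspace of $V^{\otimes k}$ on which all $R_j$ equal $q$. Then
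\begin{equation}
\sum_{k\ge0}D_ky^k=\frac{\prod_{j=1}^s(1+\beta_jy)}{\prod_{i=1}^r(1-\alpha_iy)},\qquad \alpha_i,\beta_j>0,\label{Hai}
\end{equation}
and $\lambda$ occurs in $V^{\otimes k}$ if and only if $\lambda_{r+1}\le s$. The pair $(r|s)$ is called the birank of $R$.

\medskip\noindent
{\bf (B)} {\it Let $R$ have birank $(r|s)$, and let $K$ be any invertible twist with $[R,K\otimes K]=0$. Consider the PS chain with $r$ positive and $s$ negative signs, in any order. For every $L\ge2$:

{\rm (i)} an element of $\A_L$ that vanishes on all the $W_\mu(z)$ vanishes on $V^{\otimes L}$;

{\rm (ii)} each composition factor of $V^{\otimes L}$ under $\A_L$ is a composition factor of some $W_\mu(z)$.

In particular, each joint eigenvalue of $\sum_jR_j$, $\tau$ and the homogeneous $t(u)$, and each eigenvalue of an inhomogeneous family \eqref{t}, occurs in a twisted PS chain with $r+s$ colours.}
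\medskip

The idea is to turn a periodic identity into identities of a longer open chain, in the way Procesi and Razmyslov treat trace identities of matrices [17]. The separation of the terms uses the highest-weight argument of Etingof and Kirillov for traces of intertwiners [18]. The proof has three steps.

In the first step we describe the operators on $X^{\otimes k}$ that commute with $\He_k$. This is a form of super Schur-Weyl duality [19], with a factorization of the kind used in [20]. We give a proof because we need it at numerical values of $q$.

Let $\Gamma_a$ be the diagonal matrix with entry $-\kappa_a$ on the colour $a$, entry $-\kappa_{a+1}^{-1}$ on the colour $a+1$, and $1$ elsewhere. For $0\le a<p$ put
\[
F_a=\sum_{j=1}^k1^{\otimes(j-1)}\otimes|a+1\rangle\langle a|\otimes\Gamma_a^{\otimes(k-j)},
\]
and let $E_a$ be its transpose. A check on two sites, using $\kappa_a-\kappa_a^{-1}=q-q^{-1}$, shows that $F_a$ commutes with \eqref{PS}. So does $E_a$, because \eqref{PS} is a symmetric matrix. If the chain is cut into two parts, both $G=E_a$ and $G=F_a$ act by
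\begin{equation}
G(w\otimes x)=Gw\otimes\Gamma_ax+w\otimes Gx ,\label{cop}
\end{equation}
where $\Gamma_a$ acts on every site of $x$. We call the list of occupation numbers of a vector its weight, and write $\Pi_\nu$ for the projector on the weight $\nu$. We claim that every operator commuting with $\He_k$ is a linear combination of operators
\begin{equation}
(\mbox{product of }F\mbox{'s})\,(\mbox{product of }E\mbox{'s})\,\Pi_\nu .\label{FE}
\end{equation}

Let $S_a$ be the space of vectors, on a given number of sites, on which all $R_j$ equal $\kappa_a$. By \eqref{PS}, the amplitude of a word in such a vector is $(-\kappa_a)^{\rm inv}$ times that of the sorted word, where inv is the number of inversions. Moreover, a colour of sign $-\sigma_a$ cannot be repeated. So $S_a$ has exactly one basis vector for each weight in which colours of sign $-\sigma_a$ occur at most once. The same count for the eigenvalue $q$ gives the series $(1+y)^s/(1-y)^r$ in \eqref{Hai}. Thus the PS matrix has birank $(r|s)$.

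Suppose that $E_b$ or $F_b$ leads from one weight of $S_a$ to another, and that the colour it creates is already present $j$ times. The amplitude of the sorted word shows that its matrix element is a nonzero multiple of $1+\kappa_a^2+\dots+\kappa_a^{2j}$. This does not vanish.

Let $S_a^{\le}$ be the part of $S_a$ that uses only the colours $\le a$. Starting from letters of colour $a$, we can move them to their destinations one at a time, the farthest first, and all intermediate weights belong to $S_a$. Hence $|a\dots a\rangle$ generates $S_a^\le$ under $E_0,\dots,E_{a-1}$. Likewise $S_a^\le$ generates $S_a$ under $F_a,\dots,F_{p-1}$.

Next let ${\cal M}$, ${\cal N}_0$, ${\cal N}$ be spaces spanned by weight vectors. Suppose that, for some collection of the operators $G$, the space ${\cal M}$ is stable and ${\cal N}_0$ generates ${\cal N}$. By \eqref{cop} and induction on the number of operators applied, ${\cal M}\otimes{\cal N}_0$ generates ${\cal M}\otimes{\cal N}$. The same holds with the factors in the other order. Further tensor factors that are annihilated by these operators contribute only nonzero constants.

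Apply this to the sorted word $|\nu\rangle$ of weight $\nu$, regarded as a product of blocks $|a\dots a\rangle$. For $a=0,1,\dots,p$ in turn, use $E_0,\dots,E_{a-1}$. They annihilate the blocks to the right of block $a$ and preserve the spaces already obtained on its left. We obtain $\bigotimes_aS_a^\le$. Then, for $a=p,p-1,\dots,0$ in turn, use $F_a,\dots,F_{p-1}$. They annihilate the blocks on the left and preserve those on the right. We obtain $\bigotimes_aS_a$.

The vector $|\nu\rangle$ generates its weight space under $\He_k$. An operator that commutes with $\He_k$ is therefore determined on this weight space by the image of $|\nu\rangle$, and this image lies in $\bigotimes_aS_a$. The claim \eqref{FE} follows.

Let $\pi^\lambda_{ij}$ be matrix units of $\He_k$, and put $X_\lambda=\pi^\lambda_{11}X^{\otimes k}$. By semisimplicity the commutant of $\He_k$ acts on $\bigoplus_\lambda X_\lambda$ as $\bigoplus_\lambda{\rm End}\,X_\lambda$. Order the weights lexicographically, so that the $E$'s raise them and the $F$'s lower them. In a nonzero $X_\lambda$ take a vector $v_\lambda$ of highest weight.

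By \eqref{FE}, $v_\lambda$ generates $X_\lambda$ under the $F$'s, so the highest weight has multiplicity one. The corresponding coordinate $v_\lambda^*$ satisfies $v_\lambda^*F_a=0$. By \eqref{FE} again, it generates the dual space under the $E$'s. Different $X_\lambda$ have different highest weights. Otherwise each operator \eqref{FE} would have the same diagonal element on $v_\lambda$ and on $v_{\lambda'}$, and no combination could equal $1$ on $X_\lambda$ and $0$ on $X_{\lambda'}$.

In the second step we prove (i). Let $h\in\A_L$ vanish on all the $W_\mu(z)$. After multiplication by a power of the central element $\tau^L$, we may assume that $h$ contains no $\tau^{-1}$. The part of $h$ of total degree $k$ in $\tau$ and $\ell$ is homogeneous of degree $k$ in $z$, so it vanishes separately. By \eqref{rules} this part equals $C(b)$, with an element $b\in\He_{k+L}$ that does not depend on $R$ or $K$. The second rule in \eqref{rules} gives, for every $R$ and $K$,
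\begin{equation}
C(b)=\sum_\lambda C(b_\lambda),\qquad b_\lambda=\sum_i(\pi^\lambda_{1i})^{[L]}\,b\,\pi^\lambda_{i1}.\label{blam}
\end{equation}

In the PS chain, $b_\lambda$ maps $X_\lambda\otimes X^{\otimes L}$ to $X^{\otimes L}\otimes X_\lambda$. It annihilates $(1-\pi^\lambda_{11})X^{\otimes k}\otimes X^{\otimes L}$, and it commutes with the $E$'s and $F$'s. Suppose that some $b_\lambda$ acts nontrivially. Among such $\lambda$ choose the one with the largest highest weight $\nu$. For $w\in X_\lambda$ define an operator on $X^{\otimes L}$ by
\[
\Phi(w)x=(1\otimes v_\lambda^*)\,b_\lambda(w\otimes x).
\]
The coefficient of $z_0^{\nu_0}\cdots z_p^{\nu_p}$ in \eqref{blam} is exactly $\Phi(v_\lambda)$. Hence $\Phi(v_\lambda)=0$.

Commuting $F_a$ through $b_\lambda$ by \eqref{cop}, and using $v_\lambda^*F_a=0$, we find
\[
\Phi(F_aw)\,\Gamma_a+\Phi(w)\,F_a={\rm const}\cdot F_a\,\Phi(w).
\]
Since $\Gamma_a$ is invertible and $v_\lambda$ generates $X_\lambda$ under the $F$'s, $\Phi$ vanishes identically. That is, $(1\otimes v^*_\lambda)b_\lambda=0$.

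Now suppose that $(1\otimes w^*)b_\lambda=0$ for a covector $w^*$ of definite weight. Then
\[
0=(1\otimes w^*)\,b_\lambda E_a={\rm const}\cdot E_a(1\otimes w^*)\,b_\lambda+(1\otimes w^*E_a)\,b_\lambda ,
\]
so the same holds for $w^*E_a$. As $v^*_\lambda$ generates the dual space under the $E$'s, $b_\lambda$ acts as zero. This is a contradiction.

Thus every $b_\lambda$ annihilates $X^{\otimes(k+L)}$. By the theorem quoted at \eqref{Hai}, the spaces $X^{\otimes(k+L)}$ and $V^{\otimes(k+L)}$ contain the same irreducible representations of $\He_{k+L}$. So every $b_\lambda$ annihilates $V^{\otimes(k+L)}$ as well. Then \eqref{blam} gives $C(b)=0$ on $V^{\otimes L}$, which proves (i).

In the third step we deduce (ii). We use Bernstein's theorem [21] that the elements
\[
Y_j=R_{j-1}^{-1}\cdots R_1^{-1}\,\tau\,R_{L-1}\cdots R_j\qquad(j=1,\dots,L)
\]
commute, and that their symmetric Laurent polynomials are central. Let $Z\subset\A_L$ be the finitely generated central algebra formed by these polynomials and $\ell$.

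On the sorted word $|\mu\rangle$, the operator $Y_j$ carries the $j$-th letter once around the ring and back to its place. If this letter is the $l$-th one of colour $a$, then \eqref{PS} gives
\begin{equation}
Y_j|\mu\rangle=(-1)^{L-\mu_a}\,\kappa_a^{\,\mu_a+1-2l}\,z_a\,|\mu\rangle .\label{Y}
\end{equation}

Treat the twists as variables. Let $B_\mu$ be the ring generated by $z_a^{\pm1}$ for the occupied colours and, if there are empty colours, by the sum of their twists. The sector $\mu$ with coefficients in $B_\mu$ is a representation ${\cal W}_\mu$ of $\A_L$. Since $|\mu\rangle$ generates the sector, $Z$ acts on ${\cal W}_\mu$ by elements of $B_\mu$.

By \eqref{Y}, a constant multiple of each $z_a^{\pm1}$ is a root of the monic polynomial $\prod_j(y-Y_j^{\pm1})$, whose coefficients lie in $Z$. By \eqref{ellPS}, the remaining generator of $B_\mu$ is a linear combination of $\ell$ and these twists. So $B_\mu$ is integral over the image of $Z$, and ${\cal W}=\bigoplus_\mu{\cal W}_\mu$ is generated over $Z$ by finitely many vectors $w_1,\dots,w_m$.

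The map $h\to(hw_1,\dots,hw_m)$ from $\A_L$ to ${\cal W}^m$ has as its kernel the annihilator of ${\cal W}$. Let $S$ be a composition factor of $V^{\otimes L}$. By (i) this kernel annihilates $S$. Being irreducible, $S$ is a quotient of the image of the map, so $S={\cal M}/{\cal M}'$ with ${\cal M}'\subset{\cal M}\subset{\cal W}^m$.

By Schur's lemma a maximal ideal $I$ of $Z$ annihilates $S$. The Artin-Rees lemma gives ${\cal M}\cap I^j{\cal W}^m\subset I{\cal M}\subset{\cal M}'$ for large $j$. Hence $S$ is a composition factor of ${\cal W}_\mu/I^j{\cal W}_\mu$ for some $\mu$. The ring $B_\mu/I^jB_\mu$ is finite-dimensional, so it has a chain of ideals with one-dimensional quotients. Each quotient assigns numerical values to the twists. The corresponding filtration of ${\cal W}_\mu/I^j{\cal W}_\mu$ has quotients $W_\mu(z)$, and $S$ occurs in one of them. This proves (ii).

A joint eigenvalue of commuting operators occurs in some composition factor, so the last assertion of (B) follows.

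The numbers $r$ and $s$ in (ii) cannot be lowered. A PS chain with fewer positive or fewer negative colours lacks, for large $L$, some of the partitions that occur in $V^{\otimes L}$.

Nor is (B) a formal consequence of the equivalence of open chains. For $s=0$, and without $\ell$, part (ii) can also be extracted from the classification of Zelevinsky and Rogawski [22]. For mixed signs the condition $\lambda_{r+1}\le s$ on the ring itself is not enough. If $r=s=1$ and $L=3$, every partition satisfies it. Yet the generic irreducible representation of the affine Hecke algebra has dimension six, while $\dim W_\mu(z)\le3$. Statement (B) shows that no $R$-matrix of birank $(1|1)$ can produce this representation.

Some questions remain open here. For a general $R$, formula \eqref{Y} restricts the twists of the occupied colours to a finite list, read from the eigenvalues of the $Y_j$, but we have no closed expression for these twists or for the multiplicities. When $R$ is glued from smaller pieces, \eqref{multi} reduces this problem to the pieces. Statement (B) does not cover roots of unity other than $q=1$, whereas (A) holds for all $q$. Lastly, we have not addressed the completeness of the solutions of \eqref{BAE}. By (A) and (B), that question needs to be settled only for the twisted PS chain.

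\newpage
{\bf REFERENCES}
\begin{enumerate}
\item P. Schlottmann, Phys. Rev. B {\bf 36}, 5177 (1987); P. A. Bares and G. Blatter, Phys. Rev. Lett. {\bf 64}, 2567 (1990).
\item J. H. H. Perk and C. L. Schultz, Phys. Lett. A {\bf 84}, 407 (1981).
\item C. L. Schultz, Physica A {\bf 122}, 71 (1983); H. J. de Vega and E. Lopes, Phys. Rev. Lett. {\bf 67}, 489 (1991).
\item A. Kl\"umper, Europhys. Lett. {\bf 9}, 815 (1989); R. K\"oberle and A. Lima-Santos, J. Phys. A {\bf 27}, 5409 (1994).
\item F. C. Alcaraz and R. Z. Bariev, Exact solution of the biquadratic spin-1 $t$-$J$ model in one dimension, arXiv:cond-mat/9706228.
\item F. C. Alcaraz and R. Z. Bariev, New integrable generalization of the one-dimensional $t$-$J$ model, arXiv:cond-mat/9706301.
\item P. P. Martin and V. Rittenberg, Int. J. Mod. Phys. A {\bf 7}, Suppl. 1B, 707 (1992).
\item Phung Ho Hai, Acta Math. Vietnam. {\bf 24}, 235 (1999), arXiv:q-alg/9711020; A. A. Davydov, J. Math. Sci. {\bf 100}, 1871 (2000); see also S. Skryabin, arXiv:1903.09128.
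\item B. Aufgebauer and A. Kl\"umper, J. Stat. Mech. P05018 (2010), arXiv:1003.1932.
\item N. Read and H. Saleur, Nucl. Phys. B {\bf 613}, 409 (2001); {\bf 777}, 263 (2007).
\item L. Eck and P. Fendley, Field theory and the biquadratic spin-1 chain, arXiv:2611.26610.
\item Z. Maassarani, Eur. Phys. J. B {\bf 7}, 627 (1999); B. Pozsgay, Wigner-Dyson correlations in selected sectors of an integrable spin chain, arXiv:2611.26263.
\item D. I. Gurevich, Leningrad Math. J. {\bf 2}, 801 (1991); S. Majid and M. Markl, Math. Proc. Cambridge Philos. Soc. {\bf 119}, 139 (1996).
\item H. R. Morton, Tangles in affine Hecke algebras, arXiv:2005.12990.
\item A. Foerster, J. Links and I. Roditi, J. Phys. A {\bf 31}, 687 (1998), arXiv:cond-mat/9801175.
\item P. Di Francesco, H. Saleur and J.-B. Zuber, J. Stat. Phys. {\bf 49}, 57 (1987).
\item C. Procesi, Adv. Math. {\bf 19}, 306 (1976); Yu. P. Razmyslov, Math. USSR Izv. {\bf 8}, 727 (1974).
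\item P. I. Etingof and A. A. Kirillov Jr., Math. Res. Lett. {\bf 1}, 279 (1994).
\item D. Moon, J. Korean Math. Soc. {\bf 40}, 1 (2003), arXiv:math/0105204; H. Mitsuhashi, Algebr. Represent. Theory {\bf 9}, 309 (2006), arXiv:math/0506156.
\item A. A. Beilinson, G. Lusztig and R. MacPherson, Duke Math. J. {\bf 61}, 655 (1990).
\item G. Lusztig, J. Amer. Math. Soc. {\bf 2}, 599 (1989); I. Cherednik, Double Affine Hecke Algebras (Cambridge University Press, Cambridge, 2005).
\item A. V. Zelevinsky, Ann. Sci. \'Ecole Norm. Sup. {\bf 13}, 165 (1980); J. D. Rogawski, Invent. Math. {\bf 79}, 443 (1985).
\end{enumerate}
\end{document}
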